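\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\renewcommand{\arraystretch}{1.25}

\title{A uniform lower bound on the dimension\\ of Bernoulli convolutions, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleptsyn, Pollicott and Vytnova proved, by means of a large computation, that the
Bernoulli convolution $\mu_\lambda$ has Hausdorff dimension at least $0.96399$ for
every $\frac12<\lambda<1$. We give a short, self-contained proof of the slightly
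stronger bound $\dim_H(\mu_\lambda)\ge0.965$ which needs no computer. It uses the
scaling of $\mu_\lambda$ at an endpoint of its support and three explicit test
functions.
\end{abstract}

\section{Introduction}

\subsection{Bernoulli convolutions}

Let $\eta_0,\eta_1,\ldots$ be independent random digits, each equal to $0$ or $1$
with probability~$\frac12$. For $0<\lambda<1$, the \emph{Bernoulli convolution}
$\mu_\lambda$ is the law of
\[
X=\sum_{k=0}^\infty\eta_k\lambda^k .
\]
Using the digits $\pm1$ instead changes $X$ by an affine map, which has no effect on
the following quantity.

\begin{definition}
The \emph{Hausdorff dimension} $\dim_H(\mu)$ of a probability measure $\mu$ is the
infimum of the Hausdorff dimensions of Borel sets of full $\mu$-measure.
\end{definition}

For $\lambda\le\frac12$ the dimension is $\log2/\log\lambda^{-1}$. For
$\lambda>\frac12$ it depends on the arithmetic of~$\lambda$. When $\lambda^{-1}$ is a
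Pisot number, Erd\H os~\cite{E39} showed that $\mu_\lambda$ is singular and
Garsia~\cite{G63} that its dimension is less than~$1$. A recent
preprint~\cite{CFMZ} finds a dimension drop for quartic Salem numbers as well. In the
other direction, Solomyak~\cite{S95} proved absolute continuity for almost every
$\lambda\in(\frac12,1)$, and Varj\'u~\cite{V19}, building on work of
Hochman~\cite{H14}, proved that the dimension is $1$ for every transcendental
$\lambda$ in this range.

Our subject is how small the dimension can be.

\begin{theorem}\label{t:main}
For every $\frac12<\lambda<1$ we have $\dim_H(\mu_\lambda)\ge0.965$.
\end{theorem}

Hare and Sidorov~\cite{HS18} obtained such a bound with the constant $0.82$.
Kleptsyn, Pollicott and Vytnova~\cite{KPV} reached $0.96399$ by estimating the
correlation dimension. They treat about $10^4$ parameter intervals, each with a test
function having $10^7$ steps, in a computation lasting some two weeks. Feng and
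Feng~\cite{FF22} reached $0.98040856$ by computing conditional entropies. Their
constant is within $10^{-6}$ of the dimension at the tribonacci parameter. All three
proofs are computer assisted. The numerical input of the proof below consists of a
few logarithms and exponentials and seven values of the Gamma function.

\begin{remark}
Theorem~\ref{t:main} contains the uniform bound of~\cite{KPV} on the whole parameter
range. Alongside that bound, the main theorem of~\cite{KPV} records two step
functions, produced by the computation, which improve on it over individual
parameter intervals. We do not recover those numerical refinements, nor the constant
of~\cite{FF22}. Our parameter-dependent bound~\eqref{eq:explicit} is in closed form,
but it is weaker than these for most~$\lambda$.
\end{remark}

\subsection{Approach to the lower bound}

Throughout, logarithms are natural and
\[
\beta=\lambda^{-1},\qquad h=\log\beta,\qquad s=\frac{\log2}{h},\qquad \delta=s-1,
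\]
so that $\lambda^s=\frac12$. The variable $X$ lies in $[0,L]$, where
$L=1/(1-\lambda)$. Its value determines the digit $\eta_0$ unless it falls in the
\emph{overlap} $[1,L-1]$, an interval of length
\[
w=L-2=\frac{2-\beta}{\beta-1}.
\]
The argument has two steps.
\begin{itemize}
\item[] \emph{Step 1.} We guess that $\eta_0=1$ with probability $q((X-1)/w)$, and
bound $s-\dim_H(\mu_\lambda)$ by the average logarithmic cost of this guess.
\item[] \emph{Step 2.} The cost is an integral against $\mu_\lambda$ over an interval
$(0,b]$. We dominate $\mu_\lambda$ by a scale invariant measure, whose size can be
read off from its Laplace transform.
\end{itemize}

\begin{definition}
A \emph{test function} is a function $q\colon(0,1]\to(0,1]$, with at most countably
many discontinuities, such that $q(u)+q(1-u)\le1$ for $0<u<1$. Its \emph{weight} is
\[
W(q)=\sup_{\lambda<x\le1}\;x^s\sum_{k=0}^\infty2^{-k}\log\frac1{q(\lambda^kx)} .
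\]
\end{definition}

The two steps give an inequality whose right hand side makes no reference to the
measure.

\begin{theorem}\label{t:test}
For every $\frac12<\lambda<1$ and every test function $q$,
\[
\dim_H(\mu_\lambda)\;\ge\;s-e^{0.0004}\,\frac{2^{-\delta/2}\,w^s}{\Gamma(s)}\,W(q).
\]
\end{theorem}

\begin{example}
The function $q(u)=u$ has weight $4/(es)$. At $\lambda=2^{-1/2}$, where $s=2$ and
$w=\sqrt2$, it gives the lower bound $0.959$. The true dimension is~$1$.
\end{example}

Step 1 is a known principle. It follows from Gibbs' inequality and the formula of Feng
and Hu~\cite{FH09}, which expresses the dimension through the conditional entropy of
$\eta_0$ given~$X$. That formula is also the starting point of~\cite{FF22}, the work
closest to ours; we include a direct proof of the half that we need. The tools of
Step~2 are classical too. For log-periodicity of Bernoulli convolutions at the
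endpoint see~\cite{OT}, and for the Mellin analysis of products such
as~\eqref{eq:laplace} see de Bruijn~\cite{dB48} and Grabner and
Prodinger~\cite{GP96}. What appears to be new is that this endpoint information alone
suffices for Theorem~\ref{t:main}.

Section~\ref{s:dim} lists three standard facts. We deduce Theorem~\ref{t:main} from
Theorem~\ref{t:test} in Section~\ref{s:bounds}, and prove Theorem~\ref{t:test} in
Section~\ref{s:proof}.

\section{Preliminaries on dimension}\label{s:dim}

We use the mass distribution principle~\cite[Chapter~4]{F90} in the following form.

\begin{lemma}\label{l:mass}
Let $\sigma$ be a finite Borel measure on $\bbR$. Suppose that there are $r,K>0$ with
$\sigma\bigl((y-r\lambda^n,y+r\lambda^n)\bigr)\le K\lambda^{n\alpha}$ for all
$y\in\bbR$ and $n\ge1$. Then every Borel set of positive $\sigma$-measure has
Hausdorff dimension at least~$\alpha$.
\end{lemma}

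The other two facts come from conditioning. The inequality below is also used
in~\cite{HS18,KPV}.

\begin{lemma}\label{l:square}
The measure $\mu_\lambda$ has no atoms, and
$\dim_H(\mu_\lambda)\ge\dim_H(\mu_{\lambda^2})$.
\end{lemma}

\begin{proof}
Conditioning on the digits whose index is not a multiple of $n$ exhibits
$\mu_\lambda$ as an average of translates of $\mu_{\lambda^n}$. If
$\lambda^n<\frac12$, then $\mu_{\lambda^n}$ is a Cantor measure without atoms, which
gives the first claim. Taking $n=2$, we see that any set of full
$\mu_\lambda$-measure has a translate of full $\mu_{\lambda^2}$-measure.
\end{proof}

\section{Uniform lower bounds from test functions}\label{s:bounds}

\subsection{A bound in closed form}

Assume that $0<\delta\le1$. The weight is easy to estimate once $q$ has been bounded
below by a monomial on each interval $I_k=(\lambda^{k+1},\lambda^k]$.

\begin{lemma}\label{l:weight}
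Suppose that $q(u)\ge c_ku^{a_k}$ on $I_k$ for all $k\ge0$, where $c_k$ and $a_k$ are
positive and eventually constant. Put
\[
A=\sum_{k\ge0}2^{-k}\log\frac1{c_k},\qquad B=\sum_{k\ge0}2^{-k}a_k,\qquad
C=\sum_{k\ge0}k2^{-k}a_k .
\]
Then $\log\bigl(sW(q)\bigr)\le\log B-1+(As+C\log2)/B$.
\end{lemma}

\begin{proof}
Write $x^s=e^{-v}$. Since $\lambda^kx\in I_k$ and $sh=\log2$,
\[
s\,x^s\sum_{k\ge0}2^{-k}\log\frac1{q(\lambda^kx)}\le e^{-v}\,(As+C\log2+Bv).
\]
Apply the inequality $t\le Be^{t/B-1}$ to the bracket. The variable $v$ cancels.
\end{proof}

\begin{lemma}\label{l:overlap}
We have $e^{0.0004}\,2^{-\delta/2}w^s\le e^{0.3273+0.0197\delta}\,\delta^s$.
\end{lemma}

\begin{proof}
Substitute $\beta=e^h$ and $2=e^{(1+\delta)h}$ in the definition of $w$, and use
Euler's product for $\sinh$:
\[
w=\sqrt2\,\frac{\sinh(\delta h/2)}{\sinh(h/2)}
=\sqrt2\,\delta\prod_{n\ge1}\Bigl(1-\frac{(1-\delta^2)h^2}{4\pi^2n^2+h^2}\Bigr)
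\le\sqrt2\,\delta\exp\Bigl(-\frac{\pi^2}{240}(1-\delta^2)h^2\Bigr).
\]
The last step uses $4\pi^2n^2+h^2\le40n^2$. Now $s(1-\delta^2)h^2=(1-\delta)\log^22$
and $\pi^2\log^22/240>0.0197$. Hence
$2^{-\delta/2}w^s\le\sqrt2\,\delta^se^{-0.0197(1-\delta)}$, and it remains to note
that $\log\sqrt2<0.3466$.
\end{proof}

\subsection{Three test functions}

Given $0<\varepsilon<1$, write $\ell(u)=\varepsilon+(1-\varepsilon)u$. For
$0<a<1$ and an integer $N\ge2$, define
\begin{equation}\label{eq:q}
q(u)=\begin{cases}
(1-\varepsilon)u,&\lambda<u\le1,\\
\frac12(2u)^a,&\lambda^N<u\le\lambda,\\
\ell(u),&0<u\le\lambda^N .
\end{cases}
\end{equation}

\begin{lemma}\label{l:admissible}
If $\lambda+\lambda^N<1$ and $\frac12(2u)^a\le\ell(u)$ on $(0,1]$,
then~\eqref{eq:q} is a test function.
\end{lemma}

\begin{proof}
We have $0<q\le\ell\le1$. If $u>\lambda$, then
$q(u)+q(1-u)\le(1-\varepsilon)u+\ell(1-u)=1$. The case $1-u>\lambda$ is symmetric.
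Otherwise both $u$ and $1-u$ lie in $[1-\lambda,\lambda]\subset(\lambda^N,\lambda]$,
and the inequality follows from the concavity of $t\mapsto t^a$.
\end{proof}

The inequality of weighted arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\ell(u)\ge\Bigl(\frac{\varepsilon}{1-\theta}\Bigr)^{1-\theta}
\Bigl(\frac{1-\varepsilon}{\theta}\Bigr)^{\theta}u^\theta,\qquad0<\theta<1 .
\end{equation}
We use one test function for each of three ranges of $\delta$.
\begin{enumerate}
\item For $0<\delta\le0.4$, let $q_1$ be~\eqref{eq:q} with
$(\varepsilon,a,N)=(\frac16,\frac12,2)$. Here $\lambda<0.61$,
and~\eqref{eq:amgm} gives $\ell(u)\ge(5u/9)^{1/2}\ge(u/2)^{1/2}$. So
Lemma~\ref{l:admissible} applies.
\item For $0.4\le\delta\le\frac23$, let $q_2$ be~\eqref{eq:q} with
$(\varepsilon,a,N)=(0.09,\frac23,5)$. Here $\lambda<0.66$,
and~\eqref{eq:amgm} gives $\ell(u)\ge(0.503\,u^2)^{1/3}\ge(u^2/2)^{1/3}$. So the
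lemma applies again.
\item For $\frac23\le\delta\le0.93$, let $q_3(u)=u$.
\end{enumerate}
Table~\ref{tab:mono} lists monomials $c_ku^{a_k}$ lying below these functions. Each
entry is either the function itself on $I_k$ or comes from~\eqref{eq:amgm} with
$\theta=a_k$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|}
\hline
&$I_0$&$I_1$&$I_2$&$I_3$&$I_4$&$I_k,\ k\ge5$\\
\hline
$q_1$&$\frac56u$&$(\frac12u)^{1/2}$&$(\frac{25}{32}u^2)^{1/3}$&$(\frac59u)^{1/2}$
&$(\frac5{32}u)^{1/3}$&$5^{-2/3}u^{1/6}$\\
$q_2$&$0.91u$&$(\frac12u^2)^{1/3}$&$(\frac12u^2)^{1/3}$&$(\frac12u^2)^{1/3}$
&$(\frac12u^2)^{1/3}$&$0.445\,u^{2/5}$\\
$q_3$&$u$&$u$&$u$&$u$&$u$&$u$\\
\hline
\end{tabular}
\caption{Monomial lower bounds for the test functions.}\label{tab:mono}
\end{table}

The sums $A,B,C$ of Lemma~\ref{l:weight} do not depend on $\lambda$. For $q_1$
and $q_2$ respectively,
\begin{align*}
A&=\log\tfrac65+\tfrac14\log2+\tfrac1{12}\log\tfrac{32}{25}+\tfrac1{16}\log\tfrac95
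+\tfrac1{48}\log\tfrac{32}5+\tfrac1{24}\log5,\\
A&=-\log0.91+\tfrac5{16}\log2-\tfrac1{16}\log0.445 .
\end{align*}
The resulting bounds on the weights appear in Table~\ref{tab:weights}. Its last
column is obtained by adding the exponent $0.3273+0.0197\delta$ from
Lemma~\ref{l:overlap} and rounding up.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|l|l|}
\hline
$j$&$A\le$&$B$&$C$&$\log(sW(q_j))\le$&$E_j(\delta)$\\
\hline
$1$&$0.51865$&$145/96$&$11/12$&$0.1765+0.3434\,\delta$&$0.504+0.364\,\delta$\\
$2$&$0.36153$&$33/20$&$37/30$&$0.2380+0.2192\,\delta$&$0.566+0.239\,\delta$\\
$3$&$0$&$2$&$2$&$0.3863$&$0.714+0.020\,\delta$\\
\hline
\end{tabular}
\caption{Weights of the test functions.}\label{tab:weights}
\end{table}

Since $s\Gamma(s)=\Gamma(2+\delta)$, Theorem~\ref{t:test} now shows that in the
$j$-th range
\begin{equation}\label{eq:explicit}
\dim_H(\mu_\lambda)\ge1-\delta\,R_j(\delta),\qquad\text{where}\quad
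R_j(\delta)=\frac{e^{E_j(\delta)}\,\delta^\delta}{\Gamma(2+\delta)}-1 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}

Replacing $\lambda$ by $\lambda^2$ halves $s$. By Lemma~\ref{l:square} it is
therefore enough to treat $0.965<s\le1.93$. If $s\le1$, then $\lambda\le\frac12$ and
the dimension equals~$s$. This leaves $0<\delta\le0.93$, where
by~\eqref{eq:explicit} it suffices to show that $\delta R_j(\delta)\le0.035$.

Each $R_j$ is convex on $[0,1]$, with the convention $0^0=1$, because
\[
\frac{d^2}{d\delta^2}\log(1+R_j)=\frac1\delta-\sum_{n\ge2}\frac1{(n+\delta)^2}
\ge\frac1\delta-\frac1{1+\delta}>0 .
\]
So an inequality $R_j(\delta)\le U-V\delta$ holds on an interval as soon as it holds
at the two endpoints. For $V>0$ it implies
$\delta R_j(\delta)\le\delta(U-V\delta)\le U^2/(4V)$.
Table~\ref{tab:final} gives such an inequality on each of seven intervals covering
$[0,0.93]$, and in every case $U^2/(4V)<0.035$. \qed

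\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|cc|l|c|}
\hline
$[\delta_0,\delta_1]$&$j$&$\Gamma(2+\delta_1)$&$R_j(\delta_0)\le$&$R_j(\delta_1)\le$
&$U-V\delta$&$U^2/(4V)\le$\\
\hline
$[0,\,0.1]$&$1$&$1.04649$&$0.656$&$0.304$&$0.656-3.52\,\delta$&$0.0306$\\
$[0.1,\,0.15]$&$1$&$1.07300$&$0.304$&$0.226$&$0.460-1.56\,\delta$&$0.0340$\\
$[0.15,\,0.2]$&$1$&$1.10180$&$0.226$&$0.172$&$0.388-1.08\,\delta$&$0.0349$\\
$[0.2,\,0.3]$&$1$&$1.16671$&$0.172$&$0.103$&$0.310-0.69\,\delta$&$0.0349$\\
$[0.3,\,0.4]$&$1$&$1.24217$&$0.103$&$0.069$&$0.205-0.34\,\delta$&$0.0310$\\
$[0.4,\,2/3]$&$2$&$1.50458$&$0.082$&$0.048$&$0.133-0.1275\,\delta$&$0.0347$\\
$[2/3,\,0.93]$&$3$&$1.87673$&$0.050$&$0.037$&$0.0835-0.05\,\delta$&$0.0349$\\
\hline
\end{tabular}
\caption{The final check. The values of $\Gamma$ are rounded to five decimal
places.}\label{tab:final}
\end{table}

\section{Test functions and Hausdorff dimension}\label{s:proof}

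Fix $\frac12<\lambda<1$ and a test function $q$. Extend $q$ by $0$ on $(-\infty,0]$
and by $1$ on $(1,\infty)$. Then $q(u)+q(1-u)\le1$ for all real~$u$.

\subsection{Guessing the digits}

If the digits can be guessed cheaply from $X$, then few typical digit strings lead to
any given short interval.

\begin{proposition}\label{p:guess}
Let $H=-\bbE\log q(\lambda X/w)$. Then $\dim_H(\mu_\lambda)\ge s-H/h$.
\end{proposition}

\begin{proof}
We may assume that $H<\infty$. Fix $\tau>0$ and put
\[
p_1(x)=\frac{q\bigl((x-1)/w\bigr)+\tau}{1+2\tau},\qquad p_0(x)=p_1(L-x).
\]
Since $L=2+w$, we have $p_0+p_1\le1$. Let $X_k=\sum_{j\ge0}\eta_{k+j}\lambda^j$, so
that $X_0=X$ and $X_{k+1}=\beta(X_k-\eta_k)$. If $\eta_0=1$, then $X-1=\lambda X_1$.
If $\eta_0=0$, then $L-X-1=\lambda(L-X_1)$. Both $X_1$ and $L-X_1$ have law
$\mu_\lambda$ and are independent of $\eta_0$. Hence
\[
-\bbE\log p_{\eta_0}(X)\le H+2\tau .
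\]

Let $p_i^r(x)=\inf_{|y-x|<r}p_i(y)$. As $r\to0$, the functions $\log p_i^r$ converge
boundedly to $\log p_i$ outside a countable set. As $\mu_\lambda$ has no atoms, we can
fix $r>0$ with $-\bbE\log p^r_{\eta_0}(X)<H':=H+3\tau$. By Birkhoff's ergodic theorem
for the shift on digit sequences, there are $c>0$ and an event $\Omega$ of positive
probability on which
\[
\prod_{k=0}^{n-1}p^r_{\eta_k}(X_k)\ge c\,e^{-nH'}\qquad\text{for all }n\ge1 .
\]

Now fix $y\in\bbR$ and $n\ge1$. For a word $\omega\in\{0,1\}^n$ define
\[
y_0=y,\qquad y_{k+1}=\beta(y_k-\omega_k),\qquad
P(\omega)=\prod_{k=0}^{n-1}p_{\omega_k}(y_k).
\]
Summing over the letters, last one first, gives $\sum_\omega P(\omega)\le1$. So at
most $c^{-1}e^{nH'}$ words satisfy $P(\omega)\ge c\,e^{-nH'}$. If $\Omega$ occurs and
$|X-y|<r\lambda^n$, then $(\eta_0,\ldots,\eta_{n-1})$ is one of these words, because
along it $|y_k-X_k|=\beta^k|y-X|<r$. Each word has probability $2^{-n}$, and therefore
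\[
\bbP\bigl(\Omega\cap\{|X-y|<r\lambda^n\}\bigr)\le c^{-1}2^{-n}e^{nH'}
=c^{-1}\lambda^{n(s-H'/h)} .
\]
The measure $\sigma(E)=\bbP(\Omega\cap\{X\in E\})$ is positive on every set of full
$\mu_\lambda$-measure. Apply Lemma~\ref{l:mass} to it, and let $\tau\to0$.
\end{proof}

\subsection{Scaling at the endpoint}

For a Borel function $\psi\ge0$ on $(0,\infty)$ define
\[
[S\psi](x)=\sum_{k\in\mathbb Z}(\lambda^kx)^s\,\psi(\lambda^kx).
\]
This function is invariant under $x\mapsto\lambda x$.

\begin{proposition}\label{p:edge}
For every such $\psi$ and every $b>0$,
\[
\bbE\,\psi(X/b)\le e^{0.0004}\,\frac{h\,2^{-(s+1)/2}}{\Gamma(s)}\;b^s\,\sup S\psi .
\]
\end{proposition}

\begin{proof}
Restricting to $\eta_0=0$ shows that $\mu_\lambda(\lambda E)\ge\frac12\mu_\lambda(E)$.
Hence the measures $E\mapsto2^n\mu_\lambda(\lambda^nE)$ on $(0,\infty)$ increase
with $n$. Their limit is a measure $\nu\ge\mu_\lambda$ satisfying
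$\nu(\lambda E)=\frac12\nu(E)$. Splitting $(0,\infty)$ into the intervals
$(\lambda^{k+1},\lambda^k]$, $k\in\mathbb Z$, we obtain
\begin{equation}\label{eq:unfold}
\int_0^\infty\psi(x/b)\,d\nu(x)=b^s\int_{(\lambda,1]}[S\psi](x/b)\,x^{-s}\,d\nu(x).
\end{equation}
It is thus enough to prove that
\begin{equation}\label{eq:m}
m:=\int_{(\lambda,1]}x^{-s}\,d\nu(x)\le e^{0.0004}\,\frac{h\,2^{-(s+1)/2}}{\Gamma(s)}.
\end{equation}
We do this by applying~\eqref{eq:unfold} to the function $\psi_0(u)=e^{-u}$, for
which both sides can be evaluated.

\smallskip
\emph{The left hand side.} By independence of the digits, for $z>0$,
\begin{equation}\label{eq:laplace}
M(z):=\int_0^\infty e^{-zx}\,d\nu(x)=\lim_{n\to\infty}2^n\,\bbE\,e^{-z\beta^nX}
=\prod_{k\ge0}\frac{1+e^{-\lambda^kz}}2\,\prod_{k\ge1}\bigl(1+e^{-\beta^kz}\bigr).
\end{equation}
Take logarithms and integrate term by term. The intervals $\lambda^k[1,\beta]$,
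$k\ge0$, tile $(0,\beta]$ and the intervals $\beta^k[1,\beta]$, $k\ge1$, tile
$[\beta,\infty)$. So
\begin{align*}
\int_1^\beta\log\bigl(z^sM(z)\bigr)\frac{dz}z
&=\frac{sh^2}2+\int_0^\beta\log\frac{1+e^{-t}}2\,\frac{dt}t
+\int_\beta^\infty\log(1+e^{-t})\,\frac{dt}t\\
&=\kappa-\frac{h\log2}2 ,
\end{align*}
where $\kappa$, the sum of the last two integrals with $\beta$ replaced by $1$, is
an absolute constant. This identity also holds at $\lambda=\frac12$. There $\nu$ is
one half of Lebesgue measure and $zM(z)=\frac12$, which shows that
$\kappa=-\frac12\log^22$. Dividing by $h$, we find that the mean of $\log(z^sM(z))$
with respect to $dz/z$ on $[1,\beta]$ is $-\frac{s+1}2\log2$. In particular, there is
a $z>0$ with
\begin{equation}\label{eq:z}
z^sM(z)\le2^{-(s+1)/2}.
\end{equation}

\smallskip
\emph{The right hand side.} The function $v\mapsto[S\psi_0](e^v)$ is smooth and has
period~$h$. Its $n$-th Fourier coefficient is
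\[
\frac1h\int_{\bbR}e^{sv}\exp(-e^v)\,e^{-2\pi inv/h}\,dv
=\frac1h\,\Gamma\Bigl(s-\frac{2\pi in}h\Bigr).
\]
Rotating the ray of integration in Euler's integral through the angle $\pm\pi/3$
gives $|\Gamma(s+it)|\le2^se^{-\pi|t|/3}\,\Gamma(s)$ for real $t$. Since
$2\pi/h>9s$ and $s>1$, the coefficient with index $n\ne0$ is at most
$2e^{-3\pi|n|}\,\Gamma(s)/h$ in modulus. Therefore
\begin{equation}\label{eq:theta}
S\psi_0\ge\frac{\Gamma(s)}h\Bigl(1-\frac4{e^{3\pi}-1}\Bigr)
\ge e^{-0.0004}\,\frac{\Gamma(s)}h .
\end{equation}

\smallskip
With $\psi=\psi_0$ and $b=1/z$, identity~\eqref{eq:unfold} gives
$z^sM(z)\ge m\inf S\psi_0$. Together with~\eqref{eq:z} and~\eqref{eq:theta}, this
proves~\eqref{eq:m}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:test}}

Apply Proposition~\ref{p:edge} with $\psi=-\log q$ and $b=\beta w$. As $\psi$ vanishes
on $(1,\infty)$ and $\lambda^s=\frac12$, we have $\sup S\psi=W(q)$ and $b^s=2w^s$.
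Hence
\[
\frac Hh\le e^{0.0004}\,\frac{2^{-\delta/2}\,w^s}{\Gamma(s)}\,W(q),
\]
and Proposition~\ref{p:guess} completes the proof. \qed

\end{document}
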